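\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[text={6in,8in},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
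\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cut}{cut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hodge structures and generators for the weight-zero action]{Hodge structures and generators for the weight-zero action on the cohomology of moduli of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pal and Payne proved that the compactly supported cohomology of $\cA=\bigsqcup_g\cA_g$ is a free module over its weight-zero subspace. We show that this action respects mixed Hodge structures and Galois actions, extend the action and its freeness to all symplectic local systems, and identify the generators in terms of the cohomology of the reductive Borel--Serre compactification. This gives an exact formula for each graded piece of the weight filtration. It also shows that each mixed Hodge structure $H_c^k(\cA_h)$ reappears in higher genus with exponentially growing multiplicity. The decomposition does not split in mixed Hodge structures, and the generators cease to be pure in genus six.
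\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Write $\cA_g$ for the moduli stack over $\QQ$ of principally polarized abelian varieties of dimension $g$, and $\cA$ for the disjoint union of these stacks. Cohomology refers to complex points and is taken over $\QQ$. Brown, Chan, Galatius, and Payne \cite{BCGP} made $W_0H_c^*(\cA)$ into a Hopf algebra, and Pal and Payne \cite[Theorem~1.1]{PP} proved that $H_c^*(\cA)$ is a free module over it. Their action is constructed topologically and for constant coefficients. It is not shown there to respect the weight filtration, and the generators are not identified. Our main result addresses all three points.

A \emph{signature} of length $g\geq0$ is a sequence of integers $\lambda_1\geq\cdots\geq\lambda_g\geq0$. Zero entries count toward the length. We write $\lambda=\mu\nu$ if $\lambda$ is the concatenation of $\mu$ and $\nu$, either of which may be empty. Let $\HH$ be the local system on $\cA_g$ given by $H^1$ of the universal abelian variety, and let $\VV_\lambda\subseteq\HH^{\otimes|\lambda|}$ be the irreducible local system of highest weight $\lambda$. Set
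\[
M_\lambda:=H_c^*(\cA_g,\VV_\lambda),\qquad M:=\bigoplus_\lambda M_\lambda.
\]
Each $M_\lambda$ has a mixed Hodge structure with nonnegative weights, and $\operatorname{Gal}(\overline\QQ/\QQ)$ acts on $M_\lambda\otimes\QQ_\ell$ for every $\ell$. A linear map that respects all of these structures will be called a \emph{morphism of realizations}.

Algebras and modules graded by signatures are taken with respect to the product
\[
(X\boxtimes Y)_\lambda=\bigoplus_{\lambda=\mu\nu}X_\mu\otimes Y_\nu.
\]
Thus a free module over an algebra $X$ is one of the form $X\boxtimes Y$. On the signatures $0^g$, which give constant coefficients, these are the usual notions for spaces graded by genus.

Let $\widehat A_g$ be the reductive Borel--Serre compactification of the coarse space of $\cA_g$ \cite{Zucker}, and let $\widehat\VV_\lambda$ be the underived direct image of $\VV_\lambda$ on it. The closure of the boundary stratum attached to an isotropic line is a copy of $\widehat A_{g-1}$. With $\widehat A_{-1}=\emptyset$, define
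\[
R_\lambda:=\begin{cases}
H^*(\widehat A_g,\widehat A_{g-1}),&\lambda=0^g,\\
H^*(\widehat A_g,\widehat\VV_\lambda),&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
The weight-zero subspace $W_0M$ is an algebra, and its left regular action extends to an action on $M$ with the following properties.
\begin{enumerate}
\item The module $M$ is free.
\item Each action map $W_0M_\mu\otimes M_\nu\to M_{\mu\nu}$ is a morphism of realizations, and the Galois action on $W_0M$ is trivial.
\item The natural map $M_\lambda\to R_\lambda$ is surjective, and its kernel is spanned by the images of the action maps with $\lambda=\mu\nu$ and $\mu$ nonempty. Any graded lift of $R=\bigoplus_\lambda R_\lambda$ generates $M$ freely.
\end{enumerate}
For constant coefficients, this is the action of Pal and Payne.
\end{theorem}

\noindent We give $R_\lambda$ the quotient mixed Hodge structure and Galois action. For such structures on the cohomology of reductive Borel--Serre compactifications in general, see \cite{AZ,Ni}.

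\begin{corollary}\label{cor:filtration}
Each $M_\lambda$ has a canonical filtration by subrealizations whose graded pieces are the spaces $W_0M_\mu\otimes R_\nu$ with $\lambda=\mu\nu$. In particular, for all $g,m,w$, there is an isomorphism of Hodge structures
\[
\Gr^W_wH_c^m(\cA_g)\cong\bigoplus_{n,j}W_0H_c^j(\cA_n)\otimes\Gr^W_wH^{m-j}(\widehat A_{g-n},\widehat A_{g-n-1}).
\]
\end{corollary}

\noindent Keeping only the summands with $m-j=w$ gives the lower bound of \cite[Proposition~1.6]{PP}.

Define integers $a_n$ by $\sum a_nz^n=(1-z^2)/(1-z^2-z^3)$. They are positive for $n\geq5$ and grow like $\beta^n$, where $\beta=1.3247\ldots$ is the real root of $t^3-t-1$. Pal and Payne showed that Betti numbers along each line $2g+k$ either vanish or grow at least at this rate \cite[Corollary~1.2]{PP}. The mixed Hodge structures themselves propagate in the same way.

\begin{corollary}\label{cor:persistence}
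For all $h,k,n\geq0$, there is an injective morphism of realizations
\[
H_c^k(\cA_h)^{\oplus a_n}\hookrightarrow H_c^{k+2n}(\cA_{h+n}).
\]
\end{corollary}

\noindent For example, the non-Tate Galois representations that Ta\"ibi found in genus seven \cite[Theorem~1]{Taibi} occur in every genus $g\geq12$, with multiplicity growing exponentially. We also obtain classes with twisted coefficients in degrees above $g(g-1)$, where the cohomology with constant coefficients vanishes by a theorem of Deng \cite{Deng}.

\begin{corollary}\label{cor:twisted}
Let $\mu$ consist of $r$ distinct positive even integers, and let $\lambda=\mu0^{g-r}$. For every $k$, there is an injective morphism of realizations $H_c^k(\cA_{g-r})\hookrightarrow H_c^{k+r}(\cA_g,\VV_\lambda)$. In particular,
\[
\dim H^{g(g-1)+r}(\cA_g,\VV_\lambda)\geq a_{g-r}.
\]
\end{corollary}

One might hope for more, namely that $H_c^*(\cA)$ is free in the category of mixed Hodge structures, on generators that are pure. Neither part of this holds.

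\begin{proposition}\label{prop:sharp}
The filtration of Corollary~\ref{cor:filtration} on $H_c^*(\cA_3)$ does not split in mixed Hodge structures. The groups $H^k(\widehat A_g,\widehat A_{g-1})$ are pure of weight $k$ for all $k$ when $g\leq5$, but not when $g=6$.
\end{proposition}

\noindent Thus genus six is the first in which the lower bound of \cite[Proposition~1.6]{PP} is not always attained.

\bigskip

We define the action by cutting an isotropic flag in two. For constant coefficients, this description and its compatibility with block sums are due to Miller, Pal, and Patzt \cite{MPP}, building on \cite{AMP}. Given that compatibility, our proof of freeness adapts the argument of Milnor and Moore \cite{MM} that is used in \cite{PP}.

The main geometric step is Proposition~\ref{prop:hodge}. We express the action as a composition of extension classes between constructible sheaves on a toroidal compactification. The classes that act are represented by cochains on the fan, and this forces them to be Hodge classes. The argument is in the spirit of the work on boundary cohomology in \cite{Pink,HZ,BW}, although it does not use those results.

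Finally, the strata of $\widehat A_g$ assemble into a bar complex, whose homology we compute using freeness. For general linear groups, a bar construction relating Steinberg homology to reductive Borel--Serre spaces appears in \cite[Theorem~10.11]{Jansen}. On Hecke-trivial cohomology, the kernel of restriction between consecutive Lagrangian Grassmannians plays a role similar to that of $R_{0^g}$; see \cite[Lemma~3.4]{JP} and \cite[\S2.2]{Deng}.

Theorem~\ref{thm:main} describes $M$ in terms of $W_0M$ and $R$, but does not compute either of these. We do not treat level structures.

\section{Steinberg cohomology with coefficients}\label{sec:steinberg}

In this section, we construct an algebra $\cS$ acting on $M$, together with a subalgebra $\cW$ that will later be identified with $W_0M$. Throughout, $H$ is a unimodular symplectic lattice of genus $g$, $\Gamma=\Sp(H)$, and all sublattices are saturated. We use the Koszul sign rule.

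\subsection{Flag complexes}

For a lattice $I$ of rank $n$, let $B(I)$ be the rational chain complex whose basis in degree $p$ consists of the flags $0=J_0\subsetneq\cdots\subsetneq J_p=I$. Let $C(H)$ be the complex whose basis consists of the flags $0=J_0\subsetneq\cdots\subsetneq J_p$ of isotropic sublattices. In both cases the differential is the alternating sum of omissions, and terms that are no longer of the required form are dropped. By the Solomon--Tits theorem, the homology of $B(I)$ is concentrated in degree $n$. That of $C(H)$ is concentrated in degree $g$, where it is the Steinberg module $\St^\omega$. For modules $E$ over $\QQ\GL(I)$ and $V$ over $\QQ\Gamma$, set
\[
\cS(E):=\Ext^*_{\GL(I)}(B(I),E),\qquad M(V):=\Ext^*_\Gamma(C(H),V).
\]
These are finite dimensional if $E$ and $V$ are, and they satisfy the K\"unneth formula \cite{BS}.

The Borel--Serre bordification of the Siegel space $\fH$ is contractible, and its boundary has the homotopy type of the Tits building \cite[\S8]{BS}. So $C(H)$ computes the homology of the bordification relative to its boundary, and we obtain an isomorphism
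\begin{equation}\label{eq:BS}
M(V)\cong H_c^*(\cA_g,V),
\end{equation}
natural in $V$. We treat it as an identification. The following lemma shows that it is unique up to a scalar.

\begin{lemma}\label{lem:rigid}
Let $P\to\Gamma$ be a surjective homomorphism. Every morphism of $\delta$-functors $M(V)\to\Ext^*_P(C(H),V)$ on the category of $\QQ\Gamma$-modules is a scalar multiple of inflation.
\end{lemma}

\begin{proof}
The $\delta$-functor $M^{g+i}(V)=\Ext^i_\Gamma(\St^\omega,V)$ is universal. The morphism is therefore determined by its component in degree $g$, which by Yoneda's lemma is an element of $\End_\Gamma(\St^\omega)$. Poincar\'e duality and Borel--Serre duality \cite[Theorem~11.4.2]{BS} give
\[
\End_\Gamma(\St^\omega)=H_c^g(\cA_g,\St^\omega)\cong H_{g^2}(\Gamma,\St^\omega)\cong H^0(\Gamma,\QQ)=\QQ.\qedhere
\]
\end{proof}

\subsection{The action}

For a signature $\lambda$ of length $g$, put $\lambda_{g+1}=0$ and
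\[
v_\lambda(f_1,\ldots,f_g):=\bigotimes_{i=1}^g(f_1\wedge\cdots\wedge f_i)^{\otimes(\lambda_i-\lambda_{i+1})}.
\]
Let $V_\lambda(H)$ be the span of these tensors as $(f_i)$ runs over bases of Lagrangian subspaces of $H_\QQ$. For a lattice $J$ of rank $g$, let $E_\lambda(J)$ be their span as $(f_i)$ runs over bases of $J_\QQ$. These are the irreducible representations of highest weight $\lambda$ of the symplectic and general linear groups. We have $M_\lambda=M(V_\lambda)$, and we set $\cS_\lambda:=\cS(E_\lambda)$.

The group $\Gamma$ is transitive on isotropic sublattices $I$ of rank $n$. The stabilizer $P_I$ surjects onto $\GL(I)\times\Sp(I^\perp/I)$, with kernel $N_I$. If $\lambda=\mu\nu$ and $\mu$ has length $n$, the inclusions $\bigwedge^iI\to\bigwedge^iH$ and the wedge products $\bigwedge^nI\otimes\bigwedge^j(I^\perp/I)\to\bigwedge^{n+j}H$ define a $P_I$-equivariant map
\begin{equation}\label{eq:coeff}
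E_\mu(I)\otimes V_\nu(I^\perp/I)\longrightarrow V_\lambda(H).
\end{equation}
It takes $v_\mu(f_1,\ldots,f_n)\otimes v_\nu(\bar f_{n+1},\ldots,\bar f_g)$ to $v_\lambda(f_1,\ldots,f_g)$. By highest weight theory, it is an isomorphism onto $V_\lambda^{N_I}$. The same formula defines $E_\mu(I)\otimes E_\nu(J/I)\to E_\lambda(J)$.

For an algebraic representation $U$ of $\GL(I)\times\Sp(I^\perp/I)$, write $(\cS\otimes M)(U)$ for $\Ext^*(B(I)\otimes C(I^\perp/I),U)$, computed over the product group. It is additive in $U$ and takes $E\otimes V$ to $\cS(E)\otimes M(V)$. We use the same notation for other products of groups, and for subfunctors of $\cS$ and $M$.

Cutting a flag at its member of rank $n$, if there is one, defines a chain map
\[
\cut\colon C(H)\longrightarrow\bigoplus_{\rank I=n}B(I)\otimes C(I^\perp/I).
\]
For an algebraic representation $V$ of $\Sp(H)$, let $\alpha_n$ be the composite
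\[
(\cS\otimes M)(V^{N_I})\longrightarrow\Ext^*_{P_I}\bigl(B(I)\otimes C(I^\perp/I),V\bigr)\longrightarrow M(V).
\]
The first arrow is inflation followed by inclusion of coefficients. The second is Shapiro's isomorphism followed by $\cut^*$. For $V=V_\lambda$, this gives a map $\cS_\mu\otimes M_\nu\to M_{\mu\nu}$. Cutting the flags in $B(J)$ gives a product $\cS_\mu\otimes\cS_\nu\to\cS_{\mu\nu}$ in the same way. Cutting is coassociative and the maps \eqref{eq:coeff} are associative. Hence $\cS=\bigoplus\cS_\lambda$ is an algebra and $M$ is a left $\cS$-module. We write $1$ for the generator of $M_\emptyset=\QQ$.

\subsection{Restriction to block sums}

Let $H=H_1\oplus H_2$ be an orthogonal decomposition. Shuffling two flags by direct sums gives an associative and graded-commutative product $C(H_1)\otimes C(H_2)\to C(H)$. Together with restriction to $\Sp(H_1)\times\Sp(H_2)$, it induces
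\[
\res\colon M(V)\longrightarrow(M\otimes M)(V).
\]
A decomposition $J=J_1\oplus J_2$ similarly gives $\res\colon\cS(E)\to(\cS\otimes\cS)(E)$.

Choose isotropic sublattices $I_i\subseteq H_i$ of ranks $n_i$, and put $I=I_1\oplus I_2$. Define $\theta_{n_1,n_2}$ to be the composite
\begin{multline*}
(\cS\otimes M)(V^{N_I})\xrightarrow{\res\otimes\res}(\cS\otimes\cS\otimes M\otimes M)(V^{N_I})\\
\longrightarrow(\cS\otimes M\otimes\cS\otimes M)(V^{N_{I_1}\times N_{I_2}})\xrightarrow{\alpha_{n_1}\otimes\alpha_{n_2}}(M\otimes M)(V).
\end{multline*}
Here the middle arrow exchanges the two inner factors and enlarges the coefficients. Inner automorphisms act trivially on cohomology, so the source depends only on $n_1+n_2$, up to canonical isomorphism.

\begin{lemma}\label{lem:mackey}
We have $\res\circ\,\alpha_n=\sum\theta_{n_1,n_2}$, summed over $n_1+n_2=n$ with $n_i$ at most the genus of $H_i$. The analogous formula holds for the product on $\cS$.
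\end{lemma}

\begin{proof}
A shuffle of two flags contains $I$ only if $I=I_1\oplus I_2$, with $I_i$ a member of the $i$th flag. A shuffle through $I_1\oplus I_2$ consists of a shuffle of the two lower parts and a shuffle of the two upper parts. Its sign is the product of their signs and the Koszul sign for exchanging the first upper part with the second lower part. Shuffling and then cutting is therefore the sum, over all pairs $(I_1,I_2)$, of cutting each flag and then shuffling. The pairs with given ranks form a single orbit of $\Sp(H_1)\times\Sp(H_2)$, with stabilizer $P_{I_1}\times P_{I_2}$. Applying $\Ext$ and Shapiro's lemma gives the formula. The proof for $\cS$ is the same.
\end{proof}

\subsection{The subalgebra \texorpdfstring{$\cW$}{W}}

The space $\cS_{(0)}$ is spanned by a class $e$ of degree one. Let $J=J'\oplus L$ with $L$ of rank one. For a polynomial representation $E$ of $\GL(J)$, let $E_0$ be the summand on which the algebraic torus $\GL(L)$ acts trivially. Define
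\[
\partial\colon\cS(E)\longrightarrow\cS(E_0)
\]
by declaring that $\partial a\otimes e$ is the component of $\res(a)$ with coefficients in $E_0$. In rank zero, set $\partial=0$.

If $\lambda$ ends in zero, write $\lambda^-$ for $\lambda$ with its last entry removed. The projection $J\to J'$ then identifies $E_\lambda(J)_0$ with $E_{\lambda^-}(J')$. If the last entry is positive, then $E_\lambda(J)_0=0$. Set $\cW(E):=\ker\partial$ and $\cW_\lambda:=\cW(E_\lambda)$.

\begin{lemma}\label{lem:W}
The space $\cW=\bigoplus\cW_\lambda$ is a subalgebra of $\cS$ with $\cW_{(0)}=0$, and multiplication is an isomorphism
\[
\cW\boxtimes(\QQ1\oplus\QQ e)\xrightarrow{\ \sim\ }\cS.
\]
For every decomposition $J=J_1\oplus J_2$, we have $\res\cW(E)\subseteq(\cS\otimes\cW)(E)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:mackey} to $J'\oplus L$. There are two terms, in which $I\subseteq J'$ and $I=I'\oplus L$, respectively. The coefficient maps \eqref{eq:coeff} commute with the projections that kill $L$, so
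\[
\partial(ab)=a\,\partial b+(-1)^{\deg b}(\partial a)\,b.
\]
Hence $\cW$ is a subalgebra. Since $\partial e=1$, we also have $\cW_{(0)}=0$.

The map $\partial^2$ is computed by restricting to $J''\oplus L\oplus L'$. Consider the element of $\GL(J)$ that fixes $J''$ and exchanges $L$ and $L'$. It acts trivially on $\cS(E)$, being inner, and trivially on the coefficients $(E_0)_0$. It acts by $-1$ on the shuffle product of the generators of $B(L)$ and $B(L')$. Therefore $\partial^2=0$.

Now every $a\in\cS$ satisfies $a=\partial(ae)+(\partial a)e$, and both $\partial(ae)$ and $\partial a$ lie in $\cW$. Conversely, if $w+w'e=0$ with $w,w'\in\cW$, applying $\partial$ gives $w'=0$. This proves the isomorphism. The last assertion follows from the identity $(1\otimes\partial)\circ\res=\res\circ\,\partial$, which holds for $J_2\neq0$ because shuffling is associative.
\end{proof}

\section{Toroidal compactifications and mixed Hodge structures}\label{sec:toroidal}

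In this section, we prove the following two propositions.

\begin{proposition}\label{prop:hodge}
For $a\in\cS_\mu$ homogeneous of degree $p$, multiplication by $a$ is a morphism of realizations $M_\nu^q\to M_{\mu\nu}^{p+q}$.
\end{proposition}

\begin{proposition}\label{prop:weight-zero}
The map $\iota\colon\cS_\lambda\to M_\lambda$, $a\mapsto a\cdot1$, restricts to an isomorphism from $\cW_\lambda$ onto $W_0M_\lambda$.
\end{proposition}

\noindent For $\lambda=0^g$, Proposition~\ref{prop:weight-zero} is known \cite{BBCMMW,BCGP,PP}. The proof below includes this case.

\subsection{Sheaves on the poset of isotropic sublattices}

Let $\cI$ be the poset of isotropic sublattices of $H$, including $0$. We topologize posets so that the open sets are those closed downward. Fix $I\in\cI$ of rank $n$, and write $P=P_I$. For a $\Gamma$-module $V$, let $\cD_0V$ be its extension by zero from the open point $0$. For a module $U$ over $\Sp(I^\perp/I)$, let $\cD_nU$ be the equivariant sheaf that has stalk $U$ at $I$ and vanishes at the points of rank different from $n$.

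The constant sheaf on $\{J'\subseteq J\}$, extended by zero, is a projective sheaf $\QQ_{\leq J}$. The constant sheaf on $\cI$ has a standard resolution with one summand $\QQ_{\leq J_0}$ for each flag $J_0\subsetneq\cdots\subsetneq J_p$. The skyscraper sheaf $\QQ_I$ has a similar resolution, indexed by the flags with $J_p=I$. These resolutions and Shapiro's lemma give
\begin{align*}
H^*_\Gamma(\cI,\cD_0V)&=M(V),\\
H^*_\Gamma(\cI,\cD_nU)&=\Ext^*_P(C(I^\perp/I),U),\\
\Ext^*_\Gamma(\cD_nU,\cD_0V)&=\Ext^*_P(B(I),\Hom(U,V)).
\end{align*}
Cutting at $I$ is an equivariant chain map from the first resolution to the tensor product of the second with $C(I^\perp/I)$. Consequently, composition of extension classes is dual to $\cut$.

Let $\lambda=\mu\nu$, with $\mu$ of length $n$. By inflation and \eqref{eq:coeff}, classes $a\in\cS_\mu$ and $m\in M_\nu$ give classes $\bar a\in\Ext^*_\Gamma(\cD_nV_\nu,\cD_0V_\lambda)$ and $\bar m\in H^*_\Gamma(\cI,\cD_nV_\nu)$, and
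\begin{equation}\label{eq:yoneda}
a\cdot m=\pm\,\bar a\circ\bar m.
\end{equation}
The sign depends only on the degrees.

\subsection{The toroidal boundary}\label{sec:boundary}

We recall what we need from \cite{AMRT} and \cite[Chapters~III--IV]{FC}, in the notation of \cite[\S\S4.1--4.2]{PP}. Fix a smooth admissible fan. For each isotropic $I$, it determines a $\GL(I)$-invariant simplicial fan $\Delta_I$, supported on the positive semidefinite forms on $I_\RR^\vee$ with rational kernel. Let $\Delta^\omega$ be the union of these fans. For $\sigma\in\Delta^\omega$, let $I_\sigma$ be the smallest $I$ with $\sigma\in\Delta_I$. Its real span is the image of any form in the relative interior of $\sigma$. We write $\ori_\sigma$ for the orientation line of $\sigma$.

The fan defines a compactification $j\colon\cA_g\to\overline X$. It is a smooth proper Deligne--Mumford stack over $\QQ$ with normal crossing boundary. Its strata $k_\sigma\colon Z_\sigma\to\overline X$ are indexed by $\Gamma$-orbits of cones, and $Z_\sigma$ is smooth of codimension $\dim\sigma$. The universal abelian variety extends to a semiabelian scheme, whose toric rank on $Z_\sigma$ is $\rank I_\sigma$. Let $k\colon Z_n\to\overline X$ be the locus of toric rank $n$. Taking the abelian part defines a proper morphism
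\[
\pi\colon Z_n\longrightarrow\cA_{g-n}.
\]

On the punctured normal bundle of $Z_\sigma$, the nearby cycles of $\HH$ form an admissible variation of mixed Hodge structure $H_{\lim}$ with
\begin{equation}\label{eq:limit}
W_0H_{\lim}=I_\sigma\otimes\QQ,\qquad W_1H_{\lim}=I_\sigma^\perp\otimes\QQ,\qquad\Gr_1^WH_{\lim}=\pi^*\HH.
\end{equation}
The first of these has type $(0,0)$. The $\ell$-adic nearby cycles carry the same filtration over $\QQ$. Moreover, $Z_\sigma$ has a finite \'etale cover, geometrically connected over $\QQ$, on which $I_\sigma$ and the set of branches of the boundary are constant.

The real oriented blowup of $\overline X$ along its boundary is $[\fH^{\log}/\Gamma]$, where $\fH^{\log}$ is a manifold with corners with interior $\fH$. Its projection $\tau$ to $\overline X$ is proper. The strata $\fH^\circ_\sigma$ of $\fH^{\log}$ are indexed by the cones of $\Delta^\omega$. In coordinates adapted to a Lagrangian containing $I_\sigma$, the stratum $\fH_\sigma^\circ$ is the image of $\fH$ in the quotient of the complex symmetric matrices by $i\operatorname{span}_\RR(\sigma)$. In particular, it is convex. Recording the stratum and then the lattice $I_\sigma$ gives continuous equivariant maps
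\[
\fH^{\log}\xrightarrow{\ t\ }\Delta^\omega\xrightarrow{\ u\ }\cI,\qquad s:=u\circ t.
\]

\begin{lemma}\label{lem:equivalence}
Let $\Omega\subseteq\cI$ be a subset that contains every element lying between two of its elements. Then $s^{-1}(\Omega)\to u^{-1}(\Omega)\to\Omega$ are weak homotopy equivalences.
\end{lemma}

\begin{proof}
A continuous map to a poset is a weak equivalence if the preimage of each set $\{y\leq x\}$ is weakly contractible \cite[Theorem~6]{McCord}.

For $u$, fix $I\in\Omega$ and consider the poset of cones $\sigma\in\Delta_I$ with $I_\sigma\in\Omega$. If $0\in\Omega$, it has a least element. Otherwise it is closed upward in $\Delta_I$, so it has the homotopy type of the union of the relative interiors of its cones. This union is nonempty, and it is convex because the image of a sum of positive semidefinite forms is the sum of their images. It is therefore contractible. Here we use the colimit topology, for which linear homotopies of compact sets are continuous because a rational polyhedral subcone meets only finitely many cones of the fan.

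For $t$, fix $\sigma\in u^{-1}(\Omega)$. The part of $s^{-1}(\Omega)$ lying over the faces of $\sigma$ is a finite union of closed faces of the manifold with corners $t^{-1}\{\eta\preceq\sigma\}$. These faces and all their intersections are nonempty manifolds with corners whose interiors are convex. Their union is thus contractible.
\end{proof}

Applying the lemma to $\{J\supseteq I\}$ and $\{J\supsetneq I\}$ shows that
\begin{equation}\label{eq:s-iso}
s^*\colon H^*_\Gamma(\cI,\cD_nU)\longrightarrow H^*_\Gamma(\fH^{\log},s^*\cD_nU)
\end{equation}
is an isomorphism for all $n$ and $U$. For $n=0$, it is a nonzero multiple of \eqref{eq:BS}, by Lemma~\ref{lem:rigid}.

Let $K(I)$ be the cellular chain complex with $K_p(I)=\bigoplus\ori_\sigma$, summed over the $p$-dimensional cones with $I_\sigma=I$. It computes the homology of the poset $\Delta_I$ relative to the union of the subposets $\{\sigma\neq0\}$ and $\{I_\sigma\neq I\}$. Applying the lemma to the intervals $[0,I]$, $(0,I]$, $[0,I)$, and $(0,I)$ shows that $u$ induces a $\GL(I)$-equivariant equivalence from $K(I)$ to $B(I)$. The cones in $K(I)$ have finite stabilizers in $\GL(I)$, so each $K_p(I)$ is projective. Therefore
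\begin{equation}\label{eq:voronoi}
\cS_\mu=H^*\Hom_{\GL(I)}(K(I),E_\mu(I)).
\end{equation}

\subsection{The action as a composition of extension classes}

Keep $\lambda=\mu\nu$ with $\mu$ of length $n>0$, and let $h=g-n$. On $\overline X$, set
\[
\cG:=k_!\pi^*\VV_\nu,\qquad\cK:=j_!\VV_\lambda.
\]
Then $\tau^*\cG=s^*\cD_nV_\nu$ and $R\tau_*s^*\cD_0V_\lambda=\cK$. By adjunction, $s^*\bar a$ defines a class $\tilde a\in\Ext^*(\cG,\cK)$. Since $\pi$ is proper, each $m\in M_\nu$ has a pullback $\pi^*m\in H^*(\overline X,\cG)$.

\begin{lemma}\label{lem:composition}
There is a scalar $\kappa\in\QQ^\times$, depending only on $n$, $h$, and the degrees, such that $a\cdot m=\kappa\,\tilde a\circ\pi^*m$.
\end{lemma}

\begin{proof}
Pullback by $s$ preserves composition. By \eqref{eq:yoneda}, it therefore suffices to show that $\tau^*\pi^*m$ is a fixed nonzero multiple of $s^*\bar m$.

Let $Z_n^{\log}=\tau^{-1}(Z_n)$. For an arbitrary module $U$ over $\Sp(I^\perp/I)$, consider
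\[
M(U)=H_c^*(\cA_h,U)\xrightarrow{\tau^*\pi^*}H_c^*(Z_n^{\log},U)\cong\Ext^*_P(C(I^\perp/I),U),
\]
where the isomorphism is \eqref{eq:s-iso}. This is a morphism of $\delta$-functors, so it is a multiple of inflation by Lemma~\ref{lem:rigid}.

To see that the multiple is nonzero, choose a cone $\sigma$ with $I_\sigma=I$ and a form $Y$ in its relative interior. Sending a point $Z'$ of the Siegel space of genus $h$ to the class of $\operatorname{diag}(iY,Z')$ in $\fH_\sigma^\circ$ defines a section of $Z_n^{\log}\to\cA_h$. Thus $\tau^*\pi^*$ is injective. Its source is nonzero when $U$ is the Steinberg module.
\end{proof}

\subsection{The spectral sequence of the strata}

We use the six operations for mixed Hodge modules \cite{Saito}, extended to stacks in \cite{Tubach}, and for $\ell$-adic sheaves. Because the boundary has normal crossings,
\[
k_\sigma^!\cK\cong k_\sigma^*Rj_*\VV_\lambda\otimes\ori_\sigma[-\dim\sigma].
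\]
Let $\cF$ be either $\cG$ or the constant sheaf. Filtering by supports in the strata gives a first-quadrant spectral sequence of realizations
\begin{equation}\label{eq:ss}
E_1^{p,q}=\bigoplus_{\dim\sigma=p}H^q\bigl(Z_\sigma,(k_\sigma^*\cF)^\vee\otimes k_\sigma^*Rj_*\VV_\lambda\otimes\ori_\sigma\bigr)\Longrightarrow\Ext^{p+q}(\cF,\cK).
\end{equation}
We can compute it on $\fH^{\log}$, whose strata are contractible. The summand indexed by $\sigma$ is then the cohomology of the stabilizer $\Gamma_\sigma$ with coefficients in $\Hom(\cF_\sigma,V_\lambda)\otimes\ori_\sigma$, and $d_1$ is the cellular coboundary of the fan. In particular, the row $q=0$ consists of $\Gamma$-invariant cochains on $\Delta^\omega$. Its summand indexed by $\sigma$ is the space of monodromy invariants in $\Hom(\cF_\sigma,V_\lambda(H_{\lim}))\otimes\ori_\sigma$, with the induced mixed Hodge structure and Galois action.

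\begin{proof}[Proof of Proposition~\ref{prop:hodge}]
We may assume $n>0$. The map $\pi^*$ and the composition pairing
\[
\Ext^p(\cG,\cK)\otimes H^q(\overline X,\cG)\longrightarrow H^{p+q}(\overline X,\cK)
\]
are morphisms of realizations. By Lemma~\ref{lem:composition}, it suffices to show that $\tilde a$ is a Galois-invariant Hodge class of type $(0,0)$.

For $\cF=\cG$, the description above identifies \eqref{eq:ss} with the spectral sequence
\[
\Ext^q_P\bigl(K_p(I),\Hom(V_\nu,V_\lambda)\bigr)\Longrightarrow\Ext^{p+q}_P\bigl(K(I),\Hom(V_\nu,V_\lambda)\bigr).
\]
The group $P$ acts on $K(I)$, $B(I)$, and $E_\mu(I)$ through $\GL(I)$, and $\tilde a$ is inflated from $\Ext^p_{\GL(I)}(K(I),E_\mu(I))$. Using \eqref{eq:voronoi}, represent $a$ by an invariant cocycle $c\colon K_p(I)\to E_\mu(I)$. Through \eqref{eq:coeff}, we regard $c$ as a cocycle in $E_1^{p,0}$. By naturality of edge maps, $\tilde a$ is the image of its class under $E_2^{p,0}\to\Ext^p(\cG,\cK)$.

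The edge map is a morphism of realizations, so it remains to examine each value $c(\sigma)$. After orienting $\sigma$, this value is the map
\[
V_\nu(\Gr_1^WH_{\lim})\longrightarrow V_\lambda(H_{\lim})
\]
obtained by inserting a fixed vector of $E_\mu(W_0H_{\lim})$ into \eqref{eq:coeff}. That vector has type $(0,0)$. It is also Galois invariant, as is the orientation, because both are constant on the cover of $Z_\sigma$ described in Section~\ref{sec:boundary}. The map \eqref{eq:coeff} is built from wedge products and the filtration \eqref{eq:limit}, so it is a morphism of mixed Hodge structures and is Galois equivariant. Hence $c(\sigma)$ is a Galois-invariant Hodge class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight-zero}]
Take $\cF$ to be the constant sheaf, so that \eqref{eq:ss} converges to $M_\lambda$. The variation $k_\sigma^*R^bj_*\VV_\lambda$ is a subquotient of $V_\lambda(H_{\lim})\otimes\bigwedge^b(\QQ(-1)^{\oplus p})$, and so has weights at least $2b$. Since $Z_\sigma$ is smooth, $E_1^{p,q}$ has weights at least $q$.

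It follows that $W_0M_\lambda$ is the cohomology of the complex $T_\lambda:=W_0E_1^{\bullet,0}$. This consists of the invariant cochains whose value on $\sigma$ lies in
\[
W_0V_\lambda(H_{\lim})=V_\lambda(H)\cap(I_\sigma\otimes\QQ)^{\otimes|\lambda|}.
\]
If $I_\sigma$ has rank $n$, this space is $E_{(\lambda_1,\ldots,\lambda_n)}(I_\sigma)$ when $\lambda_{n+1}=0$, and is zero otherwise.

The cochains supported on cones with $I_\sigma$ Lagrangian form a subcomplex, which computes $\cS_\lambda$ by \eqref{eq:voronoi}. Its inclusion is induced by the restriction $\QQ\to\cG$ for $n=g$. By Lemma~\ref{lem:composition}, it therefore induces $\iota$, up to a nonzero scalar in each degree. If $\lambda_g>0$, this subcomplex is all of $T_\lambda$ and $\cW_\lambda=\cS_\lambda$, so we are done.

Suppose $\lambda_g=0$. The quotient complex is $T_{\lambda^-}$, formed with the induced fan in genus $g-1$. We obtain an exact sequence
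\[
W_0M_{\lambda^-}\xrightarrow{\ d\ }\cS_\lambda\xrightarrow{\ \iota\ }W_0M_\lambda\longrightarrow W_0M_{\lambda^-}\xrightarrow{\ d\ }\cS_\lambda,
\]
in which $d$ has degree one. By induction on $g$, starting from the trivial case $g=0$,
\[
\dim\ker\iota\leq\dim W_0M_{\lambda^-}=\dim\cW_{\lambda^-}.
\]
On the other hand, $e\cdot1$ lies in $H_c^1(\cA_1)=0$. So $\ker\iota$ contains $\cW_{\lambda^-}e$, which has dimension $\dim\cW_{\lambda^-}$ by Lemma~\ref{lem:W}. Thus $\ker\iota=\cW_{\lambda^-}e$ and $d$ is injective, whence $\iota$ is surjective. Since $\cS_\lambda=\cW_\lambda\oplus\cW_{\lambda^-}e$, the proposition follows.
\end{proof}

We transport the algebra structure of $\cW$ to $W_0M$ along $\iota$. Since $w\cdot\iota(w')=\iota(ww')$, the action on $M$ extends the left regular action. Proposition~\ref{prop:hodge} shows that each class $\iota(w)=w\cdot1$ is Galois invariant of type $(0,0)$, and then that the action maps are morphisms of realizations. This proves Theorem~\ref{thm:main}(2).

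\section{Freeness}\label{sec:free}

In this section, we prove Theorem~\ref{thm:main}(1) and compare the action with that of \cite{PP}. Let $\cW^+$ be the sum of the $\cW_\mu$ with $\mu$ nonempty.

\begin{proposition}\label{prop:free}
For any graded complement $Q$ of $\cW^+M$ in $M$, the action map $\cW\boxtimes Q\to M$ is an isomorphism.
\end{proposition}

\begin{proof}
Surjectivity follows by induction on length. For injectivity, let $D(V)\subseteq M(V)$ be the sum of the subspaces $\alpha_n\bigl((\cW\otimes M)(V^{N_I})\bigr)$ for $n\geq1$. This is an additive subfunctor on algebraic representations, and $D(V_\lambda)=(\cW^+M)_\lambda$.

Fix $\lambda$, and suppose that $\sum_r\alpha_r(x_r)=0$ in $M_\lambda$, where $x_r\in(\cW\boxtimes Q)_\lambda$ has first factor of length $r$. If some $x_r$ is nonzero, let $n$ be the least such index. Write $\lambda=\mu\nu$ with $\mu$ of length $n$, and choose $H=H_1\oplus H_2$ with $H_1$ of genus $n$. Apply $\res$ and project to $(M\otimes(M/D))(V_\lambda)$.

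By Lemma~\ref{lem:mackey}, we obtain the sum of the classes $\theta_{n_1,n_2}(x_{n_1+n_2})$ with $n_1\leq n$. If $n_2>0$, the last assertion of Lemma~\ref{lem:W} places this class in $(M\otimes D)(V_\lambda)$. If $n_2=0$, minimality of $n$ leaves only $n_1=n$. Hence $\theta_{n,0}(x_n)$ vanishes in the quotient.

For this term, $I$ is Lagrangian in $H_1$. The highest weight vector of $V_\lambda$ generates a copy of $V_\mu\otimes V_\nu$ under $\Sp(H_1)\times\Sp(H_2)$. This copy is a direct summand and contains $V_\lambda^{N_I}=E_\mu\otimes V_\nu$. Thus $\theta_{n,0}$, followed by the projection, is the composite
\[
\cW_\mu\otimes Q_\nu\xrightarrow{\ \iota\otimes1\ }M_\mu\otimes\bigl(M_\nu/D(V_\nu)\bigr)\hookrightarrow(M\otimes(M/D))(V_\lambda).
\]
It is injective by Proposition~\ref{prop:weight-zero}. So $x_n=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:compare}
For constant coefficients, the action agrees with that of \cite[Theorem~1.1]{PP}, up to sign conventions.
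\end{proposition}

\begin{proof}
The coaction in \cite[\S3]{PP} is induced by a replacement for the diagonal, defined by edgewise subdivision in the flag direction. On the simplex $\{0\leq t_1\leq\cdots\leq t_p\leq1\}$, this map takes the region $\{t_i\leq\frac12\leq t_{i+1}\}$ homeomorphically onto the product of the front $i$-face and the back $(p-i)$-face. It is therefore cellular and induces the Alexander--Whitney map.

By \cite[Lemma~2.2]{PP}, the symplectic Steinberg homology of that paper is the equivariant homology of $C(H)$. Under this identification, the coaction is thus induced by $\cut$ and the projections $P_I\to\GL(I)\times\Sp(I^\perp/I)$. Its dual is our action of $\bigoplus_n\cS_{0^n}$. Pal and Payne restrict this action to the annihilator of the ideal generated by the class dual to $e$. This annihilator is $\ker\partial$. They identify it with $W_0H_c^*(\cA)$ by acting on $1$ \cite[Theorem~1.5]{PP}, as we do.
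\end{proof}

\section{The reductive Borel--Serre compactification}\label{sec:rbs}

In this section, we identify the generators and complete the proof of Theorem~\ref{thm:main}.

Let $F=(0\subsetneq I_1\subsetneq\cdots\subsetneq I_k)$ be an isotropic flag, with $k\geq0$ and $I_0=0$. Its stabilizer surjects onto
\[
L_F=\prod_{i=1}^k\GL(I_i/I_{i-1})\times\Sp(I_k^\perp/I_k),
\]
with kernel $N_F$. Let $D_F$ be the symmetric space of $L_F$ modulo its split center, and $\overline D_F$ its Borel--Serre bordification. The closed face of the Borel--Serre bordification of $\fH$ attached to $F$ is $\bar e(F)\cong N_F(\RR)\times\overline D_F$.

The space $\widehat A_g$ is obtained from the Borel--Serre compactification by collapsing the unipotent directions. It has one stratum $X_F=L_F\backslash D_F$ for each sequence of ranks $n_i=\rank I_i/I_{i-1}$. The closed subspace $\widehat A_{g-1}$ is the union of the strata with $n_1=1$. On $X_F$, the sheaf $\widehat\VV_\lambda$ is given by
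\[
V_\lambda^{N_F}=E_{\mu^1}\otimes\cdots\otimes E_{\mu^k}\otimes V_\nu,\qquad\lambda=\mu^1\cdots\mu^k\nu,
\]
where $\mu^i$ has length $n_i$. Filtering by $k$ gives a spectral sequence converging to $H^*(\widehat A_g,\widehat\VV_\lambda)$. Its first page is the sum of the groups $H_c^*(X_F,V_\lambda^{N_F})$, and $d_1$ lowers $k$ by one.

\begin{lemma}\label{lem:bar}
The first page, with its differential, is the component of signature $\lambda$ in the normalized bar complex of $M$ over $\cS$. Its terms are
\[
\cS_{\mu^1}\otimes\cdots\otimes\cS_{\mu^k}\otimes M_\nu,\qquad\mu^1,\ldots,\mu^k\text{ nonempty},
\]
with degrees shifted down by $k$.
\end{lemma}

\begin{proof}
The faces $\bar e(F)$ are contractible, and they intersect according to unions of flags \cite[\S\S7--8]{BS}. By the nerve theorem, the chains of $\bar e(F)$ relative to its boundary are equivariantly equivalent to the complex of flags containing $F$, shifted down by $k$. That complex is
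\[
B(I_1)\otimes B(I_2/I_1)\otimes\cdots\otimes B(I_k/I_{k-1})\otimes C(I_k^\perp/I_k).
\]
Let $F'$ be obtained from $F$ by inserting $J$. The boundary map from $\bar e(F)$ to $\bar e(F')$ retains the flags containing $J$. In other words, it cuts one factor at $J$, with the usual simplicial sign. Since $N_F(\RR)$ is contractible, the same description holds for $\overline D_F$. This identifies the terms.

The component of $d_1$ from $X_{F'}$ to $X_F$ is a connecting homomorphism on the closure of $X_F$. The compactification $L_F\backslash\overline D_F$ maps properly onto this closure, and is bijective over $X_F$. By naturality, the connecting homomorphism is the composite of three maps:
\begin{enumerate}
\item pullback to the Borel--Serre face over $X_{F'}$, which is inflation;
\item the inclusion of coefficients $V_\lambda^{N_{F'}}\subseteq V_\lambda^{N_F}$;
\item the Borel--Serre connecting homomorphism, which is Shapiro's isomorphism followed by $\cut^*$.
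\end{enumerate}
This composite is the definition of the product on $\cS$, or of the action on $M$ if $J$ is the largest member of $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\cS^\dagger$ be the right ideal of $\cS$ spanned by the $\cS_\mu$ with $\mu\neq\emptyset,(0)$. If $\lambda=0^g$, passing to cohomology relative to $\widehat A_{g-1}$ removes exactly the terms with $\mu^1=(0)$. For every other $\lambda$, no such terms occur. So in all cases $R_\lambda$ is the abutment of a spectral sequence whose first page is the component of signature $\lambda$ in
\begin{equation}\label{eq:bar}
\cdots\longrightarrow\cS^\dagger\boxtimes\cS^+\boxtimes M\longrightarrow\cS^\dagger\boxtimes M\longrightarrow M.
\end{equation}
Here $\cS^+$ is the augmentation ideal. The product $\boxtimes$ is exact, so the usual homological algebra applies. With its last term removed, \eqref{eq:bar} computes $\Tor^\cS_*(\cS^\dagger,M)$.

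By Lemma~\ref{lem:W}, $\cS$ is a free left $\cW$-module on $1$ and $e$, and $\cW_{(0)}=0$. Hence $\cS^\dagger=\cW^+\boxtimes_\cW\cS$, and change of rings gives
\[
\Tor^\cS_*(\cS^\dagger,M)=\Tor^\cW_*(\cW^+,M).
\]
By Proposition~\ref{prop:free}, the right side is concentrated in degree zero, where it maps isomorphically onto $\cW^+M\subseteq M$. So \eqref{eq:bar} is exact except at its last term, where its homology is $M/\cW^+M$.

The second page is therefore supported on the open stratum, and the edge map $M_\lambda\to R_\lambda$ induces an isomorphism $(M/\cW^+M)_\lambda\cong R_\lambda$. A graded lift of $R$ is a complement of $\cW^+M$, so it generates freely by Proposition~\ref{prop:free}.
\end{proof}

\begin{remark}
Deng proved that $H_c^k(\cA_g)=0$ for $k<2g$ \cite{Deng}. By Theorem~\ref{thm:main}(3), the same is true of $H^k(\widehat A_g,\widehat A_{g-1})$. Thus restriction $H^k(\widehat A_g)\to H^k(\widehat A_{g-1})$ is an isomorphism for $k\leq2g-2$.
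\end{remark}

\section{Weights and multiplicities}\label{sec:applications}

In this section, we prove the remaining statements from the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:filtration}]
Let $F^nM_\lambda$ be the sum of the subspaces $\cW_\mu\cdot M_\nu$ with $\lambda=\mu\nu$ and $\mu$ of length at least $n$. It is a subrealization, by Theorem~\ref{thm:main}(2). By parts (1) and (3), for $\mu$ of length $n$ the action induces an isomorphism of realizations
\[
W_0M_\mu\otimes R_\nu\xrightarrow{\ \sim\ }F^nM_\lambda/F^{n+1}M_\lambda.
\]
The displayed formula follows because $\Gr^W_w$ is exact and polarizable Hodge structures are semisimple.
\end{proof}

The ideal $\cW^+$ lives in positive degrees, and $H_c^k(\cA_g)$ has weights at most $k$. So the part of $\cW^+M$ in $H_c^k(\cA_g)$ has weights less than $k$, and
\begin{equation}\label{eq:top}
\Gr^W_kH^k(\widehat A_g,\widehat A_{g-1})=\Gr^W_kH_c^k(\cA_g).
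\end{equation}
This justifies the comparison with \cite[Proposition~1.6]{PP} made in the introduction.

\subsection{Exponential growth}

We use the following result from \cite[\S6.5]{PP}, which rests on \cite{BCGP} and \cite[Remark~1.3]{Willwacher}. The algebra $W_0H_c^*(\cA;\RR)$ contains a free associative algebra $\cU$ with one generator in genus $n$ and degree $2n$ for each odd $n\geq3$, and $H_c^*(\cA;\RR)$ is a free $\cU$-module. The genus-$n$ part $\cU_n$ has dimension $a_n$.

\begin{proof}[Proof of Corollary~\ref{cor:persistence}]
Concatenation of words is an injection $\cU_n\otimes\cU_{n'}\to\cU_{n+n'}$. Since $H_c^*(\cA;\RR)$ is free over $\cU$, the action map
\[
\cU_n\otimes H_c^k(\cA_h;\RR)\longrightarrow H_c^{k+2n}(\cA_{h+n};\RR)
\]
is injective. Injectivity is an open condition on the subspace $\cU_n$ of $W_0H_c^{2n}(\cA_n;\RR)$, and rational points are dense in the Grassmannian. Hence it also holds for some rational subspace of dimension $a_n$. Now apply Theorem~\ref{thm:main}(2).
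\end{proof}

\begin{lemma}\label{lem:strict}
If every entry of $\mu$ is greater than every entry of $\nu$, then the action map $W_0M_\mu\otimes M_\nu\to M_{\mu\nu}$ is injective.
\end{lemma}

\begin{proof}
Let $n$ be the length of $\mu$. As in the proof of Proposition~\ref{prop:free}, restrict to $H_1\oplus H_2$ with $H_1$ of genus $n$, and project the coefficients onto the summand $V_\mu\otimes V_\nu$. The term $\theta_{n_1,n_2}$ then factors through an equivariant map
\[
E_\mu(I)\otimes V_\nu(I^\perp/I)\longrightarrow V_\mu^{N_{I_1}}\otimes V_\nu^{N_{I_2}}.
\]
The center of the algebraic group $\GL(I)$ acts on the source with weight $|\mu|$. It acts on the target with weight $\mu_1+\cdots+\mu_{n_1}+\nu_1+\cdots+\nu_{n_2}$, which is smaller if $n_2>0$. So only $\theta_{n,0}$ survives. It takes $w\otimes m$ to $\iota(w)\otimes m$, and is therefore injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twisted}]
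For positive even $b$, the space $\cW_{(b)}=\cS_{(b)}$ is one-dimensional and lies in degree one. Apply Lemma~\ref{lem:strict} once for each entry of $\mu$, starting with the smallest. This gives the injection. For the inequality, take $k=2(g-r)$, and use $\dim H_c^{2(g-r)}(\cA_{g-r})\geq a_{g-r}$ and Poincar\'e duality.
\end{proof}

\subsection{Splitting and purity}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In genus three, the filtration on $H_c^6$ has graded pieces $\QQ$ and $\QQ(-3)$. The extension is nonsplit by \cite[Theorem~1.19]{BCGP}.

The cohomology of $\cA_g$ for $g\leq5$ is known by \cite{Hain} and \cite[Theorems~1.1 and~1.2]{JP}. In this range, the nonzero groups $\Gr^W_wH_c^k(\cA_g)$ with $w<k$ are one-dimensional and occur for
\[
(g,k,w)=(3,6,0),\ (4,8,2),\ (5,10,0),\ (5,10,4),\ (5,12,6),\ (5,15,0).
\]
All are accounted for by $W_0H_c^*(\cA)$ and by $W_0H_c^6(\cA_3)\otimes H_c^*(\cA_h)$ for $h=1,2$. So $R_{0^g}$ is pure for $g\leq5$.

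By \cite[Theorem~1]{Taibi}, for $g\leq6$ the compactly supported Euler characteristic of $\cA_g$ is a polynomial $p_g(q)$ in the class $q$ of $\QQ_\ell(-1)$. The constant terms for $g=0,\ldots,6$ are $1,0,0,1,0,0,1$. Moreover, $p_3=q^6+q^5+q^4+q^3+1$, and the coefficients of $q^7$ and $q^8$ in $p_6$ are $2$ and $1$. By Corollary~\ref{cor:filtration}, the Euler characteristic of $R_{0^6}$ is $p_6-(p_3-1)-1$, which has the same two coefficients. If $R_{0^6}$ were pure, then \eqref{eq:top} would give
\[
\dim\Gr^W_{14}H_c^{14}(\cA_6)=2,\qquad\dim\Gr^W_{16}H_c^{16}(\cA_6)=1.
\]

Let $IH^*$ be the intersection cohomology of the Satake compactification of $\cA_6$. It is pure, and the boundary cohomology of the intersection complex in degree $k-1$ has weights at most $k-1$. Hence $\Gr^W_kH_c^k(\cA_6)$ is the image of $H_c^k(\cA_6)$ in $IH^k$. Multiplication by an ample class preserves these images. Since $\cA_6$ has dimension $21$, the hard Lefschetz theorem shows that it is injective from $IH^{14}$ to $IH^{16}$. This contradicts the two dimensions above.
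\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} A.~Ash, J.~Miller, and P.~Patzt, \emph{Hopf algebras, Steinberg modules, and the unstable cohomology of $\SL_n(\ZZ)$ and $\GL_n(\ZZ)$}, arXiv:2404.13776.

\bibitem{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem{AZ} J.~Ayoub and S.~Zucker, \emph{Relative Artin motives and the reductive Borel--Serre compactification of a locally symmetric variety}, Invent. Math. \textbf{188} (2012), 277--427.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem{BBCMMW} M.~Brandt, J.~Bruce, M.~Chan, M.~Melo, G.~Moreland, and C.~Wolfe, \emph{On the top-weight rational cohomology of $\cA_g$}, Geom. Topol. \textbf{28} (2024), 497--538.

\bibitem{BCGP} F.~Brown, M.~Chan, S.~Galatius, and S.~Payne, \emph{Hopf algebras in the cohomology of $\cA_g$, $\GL_n(\ZZ)$, and $\SL_n(\ZZ)$}, arXiv:2405.11528.

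\bibitem{BW} J.~I.~Burgos and J.~Wildeshaus, \emph{Hodge modules on Shimura varieties and their higher direct images in the Baily--Borel compactification}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 363--413.

\bibitem{Deng} T.~Deng, \emph{Vanishing near the virtual cohomological dimension of $\Sp_{2n}(\ZZ)$}, arXiv:2612.33425.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Hain} R.~Hain, \emph{The rational cohomology ring of the moduli space of abelian 3-folds}, Math. Res. Lett. \textbf{9} (2002), 473--491.

\bibitem{HZ} M.~Harris and S.~Zucker, \emph{Boundary cohomology of Shimura varieties II. Hodge theory at the boundary}, Invent. Math. \textbf{116} (1994), 243--308.

\bibitem{Jansen} M.~\O rsnes Jansen, \emph{Unstable algebraic $K$-theory: homological stability and other observations}, arXiv:2405.02065.

\bibitem{JP} C.~Ji and S.~Payne, \emph{The rational cohomology of $\cA_4$ and $\cA_5$}, arXiv:2612.28902.

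\bibitem{McCord} M.~C.~McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

\bibitem{MPP} J.~Miller, U.~Pal, and P.~Patzt, \emph{Comodule algebras and the cohomology of symplectic groups}, arXiv:2611.25190.

\bibitem{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Ni} M.~Ni, \emph{Weighted cohomology, Hodge theory and intersection cohomology of Shimura varieties}, arXiv:2603.24464.

\bibitem{PP} U.~Pal and S.~Payne, \emph{A Hopf algebra action on the cohomology of moduli of abelian varieties}, arXiv:2611.25187.

\bibitem{Pink} R.~Pink, \emph{On $\ell$-adic sheaves on Shimura varieties and their higher direct images in the Baily--Borel compactification}, Math. Ann. \textbf{292} (1992), 197--240.

\bibitem{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

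\bibitem{Taibi} O.~Ta\"ibi, \emph{The Euler characteristic of $\ell$-adic local systems on $\cA_n$}, arXiv:2510.00656.

\bibitem{Tubach} S.~Tubach, \emph{Mixed Hodge modules on stacks}, arXiv:2407.02256.

\bibitem{Willwacher} T.~Willwacher, \emph{On free generators in the Grothendieck--Teichm\"uller Lie algebra}, arXiv:2607.18793.

\bibitem{Zucker} S.~Zucker, \emph{$L_2$ cohomology of warped products and arithmetic groups}, Invent. Math. \textbf{70} (1982), 169--218.

\end{thebibliography}

\end{document}
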